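# THE GAUSS DEGREE OF A GENERAL PRYM THETA-DIVISOR AS A CHERN NUMBER

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(A,\Theta)$ be a principally polarized complex abelian variety of dimension $n$. Translating the tangent hyperplanes of $\Theta$ to the origin gives the Gauss map $\gamma:\Theta\dashrightarrow\mathbf P^{n-1}$. Its degree is the number of zeros of a general holomorphic 1-form of $A$, restricted to the smooth locus of $\Theta$. When $\Theta$ is smooth, this is the Chern number $c_{n-1}(\Omega_\Theta)=n!$. Prym theta divisors are singular as soon as $n\ge 6$, and the degree for a general one was found by Verra [V]. This note gives a short proof of his result.

**THEOREM (Verra).** *For every $g\ge3$, the Gauss map of the theta divisor $\Xi$ of a general $(g-1)$-dimensional Prym variety has degree*
$$D(g)+2^{g-3}.$$
*Here $D(g)$ denotes the degree of the locus of quadrics of rank at most $3$ in $\mathbf P^{g-1}$.*

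The classical value of $D(g)$ is ([HT], Proposition 12)
$$D(g)=\prod_{j=0}^{g-4}\binom{g+j}{g-3-j}\Big/\binom{2j+1}{j}.\tag{1.1}$$
This product is $2^{g-3}$ times a Catalan number (Lemma 5.1), so the formula to be proved is
$$\deg\gamma=2^{g-3}\left(\frac1{g-1}\binom{2g-4}{g-2}+1\right).$$
For $g=3,\dots,7$ it gives $2,\ 6,\ 24,\ 120,\ 688$.

The strategy is to count zeros of a 1-form, as in the smooth case, on a smooth variety lying over $\Xi$. The points of $\Xi$ are line bundles on the double cover $\tilde C$ which defines the Prym variety. Their effective divisors form a smooth variety $X$ of dimension $g-1$, which is generically a $\mathbf P^1$-bundle over $\Xi$ (section 2). A general 1-form of the Prym variety vanishes on $X$ along exactly $\deg\gamma$ fibres, and therefore
$$c_{g-1}(\Omega_X)=-2\deg\gamma$$
(section 3). Since $X$ lies in a symmetric product of $\tilde C$, the left side is a binomial sum which can be evaluated at once (section 4).

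Verra's proof relates both components of the fibre of the norm map to rank three quadrics. He obtains two degrees whose sum is $2D(g)$. He then shows that their difference survives specialization to a trigonal curve, and computes it there by means of rational surfaces and hyperelliptic theta characteristics. That argument explains geometrically why $D(g)$ appears, whereas here $D(g)$ is recognized from (1.1). In exchange, we work on one fixed curve and one component, and need no specialization and no result of [V]. Generality enters only through Welters' Prym–Petri theorem, which is also used in [V].

Several ingredients come from earlier work. The variety $X$ is one of the special subvarieties of Welters [W1] and Beauville [B]. Smith and Varley [SV] studied it as a parametrization of $\Xi$, including its smoothness and its tangent bundle. Thus Lemma 2.7 is essentially known, although we prove it. Relating Euler characteristics to Gauss degrees through invariant 1-forms is the idea of Franecki and Kapranov [FK]; see [CK] for theta divisors. Podelski [P] uses Chern classes on symmetric products, with the formulae of Poincaré and Vandermonde, to find the Gauss degree of bielliptic Prym varieties. What is added here is that the singularities of a general $\Xi$ contribute nothing to the top Chern class of $X$, so that this one number gives the theorem.

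*Notation.* The ground field is $\mathbf C$, and $n=g-1\ge2$. We write $C^{(m)}$ for the $m$-th symmetric product of a curve, $\mathbf PE$ for the space of lines in $E$, and $N_{Z/M}$ for a normal bundle. Classes are taken in rational cohomology, and those of top degree are identified with numbers.

## 2. The variety of divisors over $\Xi$

We first state the standard facts to be used. Let $\pi:\tilde C\to C$ be a connected étale double cover of a smooth curve of genus $g$, with involution $i$. The genus of $\tilde C$ is $2n+1$. Put $\tilde J=\operatorname{Pic}^{2n}(\tilde C)$, and let $\theta$ be the class of its theta divisor. The Prym variety and its theta divisor are
$$P=\{L\in\tilde J:\ \operatorname{Nm}L=\omega_C,\ h^0(L)\text{ even}\},\qquad \Xi=\{L\in P:\ h^0(L)>0\}.$$
By [M], $P$ is a connected component of $\operatorname{Nm}^{-1}(\omega_C)$ and a translate of an $n$-dimensional abelian variety. Moreover $\Xi$ is a principal polarization and $\theta|_P=2[\Xi]$. Hence
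$$\theta^n\,[P]=2^n\,n!.\tag{2.1}$$

The cotangent space $H=H^0(\omega_{\tilde C})$ of $\tilde J$ splits under $i^*$ as $H^+\oplus H^-$. The invariant part $H^+=\pi^*H^0(\omega_C)$ has dimension $n+1$ and is the conormal space of $P$ at every point. The anti-invariant part $H^-$ has dimension $n$ and is identified with $H^0(\Omega_P)$.

For $L\in P$ there is an isomorphism $L\otimes i^*L\cong\omega_{\tilde C}$, unique up to a scalar. Two sections $s,t\in H^0(L)$ thus give forms $s\,i^*t$ and $t\,i^*s$, which are exchanged by $i^*$. The Prym–Petri map is
$$\beta_L:\wedge^2H^0(L)\to H^-,\qquad s\wedge t\mapsto\tfrac12(s\,i^*t-t\,i^*s).$$
So $\beta_L(s\wedge t)$ is the component of $s\,i^*t$ in $H^-$.

**2.2 THEOREM** (Welters, [W2], 1.9 and 1.11). *If $C$ is general, then $\beta_L$ is injective for every $L\in P$, and the locus $\{L\in P: h^0(L)=r\}$ is empty or has dimension $n-\binom r2$.*

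From now on $C$ is general in this sense. Let $S=\tilde C^{(2n)}$, and let $a:S\to\tilde J$ be the Abel map. Its codifferential at a divisor $d$ is the restriction map $H\to H^0(\omega_{\tilde C}|_d)$ ([ACGH], IV.2). Suppose that $d=\operatorname{div}(s)$, with $s\in H^0(L)$ and $L\in P$. Then $\omega_{\tilde C}(-d)\cong i^*L$, so
$$\ker\,(a^*:H\to T^*_dS)=\{s\,i^*t:\ t\in H^0(L)\}.\tag{2.3}$$

Let $x$ be the class of the divisor $p+\tilde C^{(2n-1)}\subset S$, where $p\in\tilde C$, and write $\theta$ also for $a^*\theta$. By Macdonald's formula ([Ma]; [ACGH], VII.5), the $m$-th symmetric product of a curve of genus $h$ has total Chern class $(1+x)^{m-h+1}e^{-\theta/(1+x)}$. In our case $m=h-1$, and dualizing gives
$$c(\Omega_S)=e^{\theta/(1-x)}.\tag{2.4}$$
The class $x^{k-1}$ is represented by a copy of $\tilde C^{(2n+1-k)}$. Hence Poincaré's formula ([ACGH], I.5) reads
$$a_*(x^{k-1})=\theta^k/k!,\qquad 1\le k\le 2n+1.\tag{2.5}$$

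Lastly, we need the simplest case of the excess intersection formula ([F], Theorem 6.3 and Proposition 14.1). Let $f:M\to M'$ be a morphism of smooth varieties, and let $Y\subset M'$ be a smooth closed subvariety of codimension $c$. If the scheme $Z=f^{-1}(Y)$ is smooth of pure codimension $c-1$, then
$$f^*[Y]=\big(c_1(f^*N_{Y/M'})-c_1(N_{Z/M})\big)\cap[Z].\tag{2.6}$$
When $f$ is a section of a vector bundle $E$ and $Y$ is the zero section, the left side is the top Chern class of $E$, and $f^*N_{Y/M'}=E|_Z$.

Our object of study is the scheme
$$X=a^{-1}(P)\subset S.$$
Its image under $a$ is $\Xi$, and its fibre over $L\in\Xi$ is the linear system $|L|$.

**2.7 LEMMA.** *$X$ is smooth of pure dimension $n$. Moreover*
$$c_1(N_{X/S})=-2x,\qquad c(\Omega_X)=(1-2x)\,e^{\theta/(1-x)}.$$

*Proof.* Let $\nu:S\to C^{(2n)}$ be the push-forward of divisors. The set $X$ is open and closed in $\nu^{-1}|\omega_C|$, and $|\omega_C|=\mathbf PH^+$ has codimension $n$ in the smooth variety $C^{(2n)}$. So every component of $X$ has dimension at least $n$.

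Since $X=a^{-1}(P)$, there is an exact sequence
$$H^+\otimes\mathcal O_X\xrightarrow{\ a^*\ }\Omega_S|_X\to\Omega_X\to0.$$
By (2.3), the kernel of the first map at $d=\operatorname{div}(s)$ consists of the forms $s\,i^*t$ with $\beta_L(s\wedge t)=0$. As $\beta_L$ is injective, this kernel is the line spanned by $s\,i^*s$. The first map therefore has rank $n$ at every point, and all cotangent spaces of $X$ have dimension $n$. Hence $X$ is smooth of pure dimension $n$.

The form $s\,i^*s$ has divisor $\pi^*\nu(d)$, so the line it spans is the point $\nu(d)$ of $\mathbf PH^+$. We obtain an exact sequence of vector bundles
$$0\to\nu^*\mathcal O_{\mathbf PH^+}(-1)\to H^+\otimes\mathcal O_X\to\Omega_S|_X\to\Omega_X\to0.\tag{2.8}$$
The divisor $\pi(p)+C^{(2n-1)}$ cuts a hyperplane on $|\omega_C|$. Its pull-back by $\nu$ is the sum of $p+\tilde C^{(2n-1)}$ and $i(p)+\tilde C^{(2n-1)}$. Thus the first term of (2.8) has $c_1=-2x$. The image of the middle map is $N^*_{X/S}$, so both formulae follow from (2.8) and (2.4). $\square$

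## 3. Gauss map and zeros of one-forms

For $\alpha\in H^-=H^0(\Omega_P)$, let $\alpha_X\in H^0(\Omega_X)$ be its pull-back to $X$.

**3.1 PROPOSITION.** $c_n(\Omega_X)=-2\deg\gamma$.

*Proof.* By 2.2 and generic smoothness, there is a smooth dense open set $U\subset\Xi$ on which $h^0(L)=2$ and over which $a:X\to\Xi$ is smooth. We describe the zero scheme of $\alpha_X$ for a general $\alpha$.

(1) *There are no zeros over $\Xi\setminus U$.* Suppose that $\alpha_X$ vanishes at $d=\operatorname{div}(s)\in|L|$. By (2.8), there is $u\in H^+$ such that $\alpha+u$ maps to zero in $T^*_dS$. By (2.3), $\alpha+u=s\,i^*t$ for some $t\in H^0(L)$. Taking components in $H^-$ gives
$$\alpha=\beta_L(s\wedge t).$$
For even $r\ge2$, put $B_r=\{L\in\Xi\setminus U: h^0(L)=r\}$. Over $B_r$ the spaces $H^0(L)$ form a vector bundle, and the decomposable vectors of $\wedge^2H^0(L)$ form a cone of dimension $2r-3$. So the forms $\beta_L(s\wedge t)$ with $L\in B_r$ sweep out a constructible set of dimension at most $\dim B_r+2r-3$.

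For $r=2$ this number is at most $n-1$, because $\dim(\Xi\setminus U)\le n-2$. For $r\ge4$ it is, by 2.2, at most
$$n-\binom r2+2r-3=n-\binom{r-2}2\le n-1.$$
Since $\dim H^-=n$, a general $\alpha$ lies in none of these finitely many sets.

(2) *The zeros over $U$.* By the definition of $\gamma:U\to\mathbf PH^-$, we have $\Omega_U=(H^-\otimes\mathcal O_U)/\gamma^*\mathcal O(-1)$. So the zero scheme of $\alpha|_U$ is the fibre of $\gamma|_U$ over $[\alpha]$. For general $\alpha$ it consists of $\deg\gamma$ reduced points. Since $a$ is smooth over $U$, the bundle $a^*\Omega_U$ is a subbundle of $\Omega_X$ there. Hence the zero scheme of $\alpha_X$ is the disjoint union of $\deg\gamma$ smooth fibres $F=|L|\cong\mathbf P^1$.

Each such fibre has trivial normal bundle in $X$. By (2.6) and adjunction, its contribution to $c_n(\Omega_X)$ is $c_1(\Omega_X)\cdot F=\deg\omega_F=-2$. $\square$

## 4. The top Chern class of $X$

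**4.1 LEMMA.** *One has $\theta^n[X]=0$ and*
$$\frac{x^k\,\theta^{n-k}}{(n-k)!}\,[X]=2^{n-1}\binom nk,\qquad 1\le k\le n.$$

*Proof.* The first equality holds because $a(X)=\Xi$ has dimension $n-1$.

The subvariety $P\subset\tilde J$ has codimension $n+1$ and trivial normal bundle. By 2.7, its preimage $X$ is smooth of codimension $n$, with $c_1(N_{X/S})=-2x$. So (2.6) gives $a^*[P]=2x\,[X]$. The projection formula, (2.5) and (2.1) now yield
$$2x^k\theta^{n-k}[X]=a_*(x^{k-1})\,\theta^{n-k}\,[P]=\frac{\theta^n[P]}{k!}=\frac{2^n\,n!}{k!}.\qquad\square$$

**4.2 PROPOSITION.** $\displaystyle c_n(\Omega_X)=-2^{n-1}\left(\frac1n\binom{2n-2}{n-1}+1\right)$.

*Proof.* The coefficient of $x^k$ in $(1-2x)(1-x)^{-(n-k)}$ is $\binom{n-1}k-2\binom{n-2}{k-1}$, where binomial coefficients out of range are zero. Hence, by 2.7,
$$c_n(\Omega_X)=\sum_{k=0}^n\left[\binom{n-1}k-2\binom{n-2}{k-1}\right]\frac{x^k\,\theta^{n-k}}{(n-k)!}\,[X].$$
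By 4.1 the term $k=0$ vanishes. Substituting the other values and using Vandermonde's identity, we get
$$\begin{aligned}
c_n(\Omega_X)&=2^{n-1}\sum_{k=1}^n\binom n{n-k}\left[\binom{n-1}k-2\binom{n-2}{k-1}\right]\\
&=2^{n-1}\left[\binom{2n-1}n-1-2\binom{2n-2}{n-1}\right].
\end{aligned}$$
It remains to note that $\binom{2n-1}n=\left(2-\frac1n\right)\binom{2n-2}{n-1}$. $\square$

## 5. Conclusion

**5.1 LEMMA.** *For $g\ge3$ one has* $\displaystyle D(g)=\frac{2^{g-3}}{g-1}\binom{2g-4}{g-2}$.

*Proof.* Both sides equal $1$ for $g=3$. By (1.1),
$$\frac{D(g+1)}{D(g)}=\binom{2g-5}{g-3}^{-1}\prod_{j=0}^{g-3}\frac{g+1+j}{g-2-j}=\binom{2g-5}{g-3}^{-1}\binom{2g-2}{g}=\frac{4(2g-3)}g.$$
The right side of the statement is multiplied by the same factor when $g$ is replaced by $g+1$. $\square$

**5.2 THEOREM.** *For a general Prym variety of dimension $g-1\ge2$, one has $\deg\gamma=D(g)+2^{g-3}$.*

*Proof.* Propositions 3.1 and 4.2, with $n=g-1$, give
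$$\deg\gamma=-\tfrac12\,c_n(\Omega_X)=\frac{2^{g-3}}{g-1}\binom{2g-4}{g-2}+2^{g-3}.$$
By 5.1 the first summand is $D(g)$. $\square$
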